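\documentclass{article}

\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\kk}{\mathds{k}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fW}{\mathfrak{W}}
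\newcommand{\fX}{\mathfrak{X}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uO}{\underline{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}

\title{Fiber $n$-Functors and Exact Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify fusion $n$-categories equipped with a fiber $n$-functor for every $n\geq 2$, extending a theorem of D\'ecoppet and Yu for $n=2$. If $n=2m$, they are all group-theoretical: they correspond to exact factorizations of finite $m$-group schemes, with a twist that is trivialized on both factors. If $n$ is odd, a finite abelian group in the middle degree also enters. We use it to construct, for every odd $n\geq 3$, a fusion $n$-category that has a fiber $n$-functor but is not group-theoretical. For $n=3$, this answers a question of Putrov and Radhakrishnan. We also show that every Tambara-Yamagami 2-category has a fiber 2-functor.
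\end{abstract}

\tableofcontents

\section*{Introduction}

A fusion 1-category with a fiber functor is the same thing as a finite dimensional semisimple Hopf algebra, and no classification of these is known. The group-theoretical ones were described by Ostrik \cite{O}, but Nikshych showed that there are others \cite{N}. D\'ecoppet and Yu found that the picture is simpler for fusion 2-categories \cite{DY}. They proved that a fusion 2-category admits a fiber 2-functor if and only if it is a group-theoretical fusion 2-category $\fC(G,H,\pi,\psi)$ for which there is an exact factorization $G=HK$ with $\pi|_K$ trivial. All fusion 2-categories were later classified in \cite{DHJ}.

Much less is known for $n\geq 3$, although fiber $n$-functors describe the anomaly-free symmetries of theories in $(n+1)$-dimensions. Duality defects in $(3+1)$-dimensions and their anomalies were studied in \cite{ABCGR, CHZ, SZ, BDSY}. Putrov and Radhakrishnan \cite{PR} argued physically that an anomaly-free fusion 3-category without line operators is not intrinsically non-invertible, and obtained a necessary condition in general. They asked whether there exists an anomaly-free fusion 3-category that cannot be obtained from finite groups.

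We classify fusion $n$-categories with a fiber $n$-functor for all $n\geq 2$. The answer depends on the parity of $n$.

\subsection*{Results}

We work over $\kk=\mathbb{C}$, with fusion $n$-categories in the sense of \cite{GJF, JF, KZ1}. These references do not fix a model for weak $n$-categories, and take the usual formal properties of their limits and colimits as given. We use the same framework, and list the results that we need from it in \S\ref{sub:fusion}.

By Deligne's theorem \cite{Del}, a finite group is the same as a symmetric fusion 1-category with a symmetric fiber functor. We call the $m$-categorical version of this a \emph{finite $m$-group scheme}. Every finite $m$-group is one, and every finite $m$-group scheme becomes a finite $m$-group after an extension of scalars (proposition \ref{prop:constant}). Group-theoretical fusion $n$-categories $\fC(G,H,\pi,\psi)$ are defined in \S\ref{sub:definition} from a finite $\lceil n/2\rceil$-group scheme $G$, a subgroup $H$, a twist $\pi$, and a trivialization $\psi$ of $\pi|_H$. For $n=2$, this is the notion of \cite{DY}.

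\begin{maintheorem}[Theorem \ref{thm:recognition}]
A fusion $2m$-category $\fC$ is group-theoretical if and only if there is an $E_{m+1}$-monoidal functor $\Omega^m\fC\to m\Vect$.
\end{maintheorem}

\noindent Our main result is the following classification.

\begin{maintheorem}[Theorem \ref{thm:classification}]
Let $n\geq 2$ and $m=\lfloor n/2\rfloor$. Up to equivalence, fusion $n$-categories equipped with a fiber $n$-functor correspond bijectively to exact factorizations $G=HK$ of finite $m$-group schemes together with:
\begin{enumerate}
\item for $n$ even, a twist on $G$ with trivializations on $H$ and on $K$ that are identified at the base point;
\item for $n$ odd, a finite abelian group $A$ and an action of $G$ on the $(n+1)$-category of $n\Vect_{A[m]}$-modules, with an $H$-fixed structure on the regular module and a $K$-fixed structure on the module $n\Vect$.
\end{enumerate}
\end{maintheorem}

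\noindent For $n=3$, the groups $G$, $H$, and $K$ are ordinary finite groups. For $n\geq 4$, group schemes that are not $m$-groups do occur in this bijection (example \ref{ex:nonconstant}). We do not decide whether, for even $n\geq 4$, the resulting fusion $n$-categories can always be presented in some other way using finite $n$-groups alone.

\begin{maintheorem}[Theorem \ref{thm:counterexample}, Corollary \ref{cor:parity}]
The statement that every fusion $n$-category with a fiber $n$-functor is group-theoretical holds if and only if $n$ is even. For odd $n\geq 3$, there is a counterexample with $G=(\Z/5)^2$ and $A=(\Z/19)^4$. It is not Morita equivalent to $n\Vect_{\cG}^{\pi}$ for any finite $n$-group $\cG$ and any twist $\pi$.
\end{maintheorem}

\noindent With ``obtained from finite groups'' understood in this last sense, the case $n=3$ answers the question of \cite{PR}. Finally, we answer the question left open at the end of \cite{DY} by showing that every Tambara-Yamagami 2-category admits a fiber 2-functor (proposition \ref{prop:TY}).

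Several ideas below come from earlier work. Condensing the operators of low dimension is the method of \cite{LKW, JF, JFY2}, and its extension to higher dimensions is anticipated in \cite{JF}. The calculus of \S\ref{sub:degree} is an algebraic form of the handle arguments behind the invertibility theorem of Freed and Teleman (see \cite{SP}), and refines the remote detectability results of \cite{JF}. Symmetric higher categories were treated as objects of Galois theory in \cite{JF0} and in work announced by Johnson-Freyd and Reutter. The obstruction in \S\ref{sec:odd} is modelled on the invariant Lagrangian criteria of \cite{GNN, SZ}.

\section{Physical Intuition}

This section is not used in the proofs. A fusion $n$-category $\fC$ is a boundary condition for an $(n+2)$-dimensional topological theory. A fiber $n$-functor is a second boundary condition such that the slab between the two is trivial. Bulk operators of dimension at most $m=\lfloor n/2\rfloor$ cannot link with one another, so they are the Wilson operators of a higher gauge group $G$. The two boundaries break $G$ to $H$ and to $K$, and the triviality of the slab says that $G=HK$ is an exact factorization.

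Operators of dimension $i$ link with operators of dimension $n+1-i$. If $n$ is even, nothing is therefore left once $G$ has been ungauged. If $n$ is odd, an abelian group $W$ of operators of dimension $m+1$ survives, and the boundaries select complementary Lagrangian subgroups of $W$. One is preserved by $H$, the other by $K$, but $G$ need not preserve any Lagrangian subgroup. This is the source of our counterexamples.

\section{Mathematical Preliminaries}

\subsection{Fusion \texorpdfstring{$n$}{n}-Categories}\label{sub:fusion}

Let $\Cat_j$ be the $(j+1)$-category of additive, $\kk$-linear, condensation complete $j$-categories. Its symmetric monoidal product $\boxtimes$ preserves colimits, and $\Hom(a\boxtimes b,a'\boxtimes b')=\Hom(a,a')\boxtimes\Hom(b,b')$. If $\fC$ is monoidal, $\Sigma\fC$ denotes the completion of its delooping. The functor $\Sigma^r$, from $E_r$-monoidal $j$-categories to pointed $(j+r)$-categories, is fully faithful with right adjoint $\Omega^r$. Both are symmetric monoidal. We write $\Omega^r_a$ to display the base point $a$.

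The unit of $\Cat_j$ is $\V_j:=j\Vect=\Sigma^j\kk$. For a space $T$, we write $\V_j[T]$ for the colimit of the constant diagram. Thus $\Sigma\V_j[\cG]=\V_{j+1}[\B\cG]$ and $n\Vect_{A[m]}=\V_n[\B^mA]$. Functors between linear categories are linear, and \emph{faithful} means injective on top-dimensional morphisms. The \emph{Hom $j$-categories} of a higher category are its iterated Hom-categories that are $j$-categories.

We use the following results of \cite{GJF}, \cite{JF}, \cite[Section 3]{KZ1}, and \cite[Section 2]{KZ2}.
\begin{enumerate}[label=(F\arabic*)]
\item $\V_{j+1}$ is a full symmetric monoidal subcategory of $\Cat_j$. Its objects are dualizable, and are called \emph{separable}. A separable $j$-category has separable Hom-categories, and its $i$-morphisms have both adjoints for $0<i<j$. For $j=1,2$, separable means finite semisimple.
\item Every object $a$ of a separable $j$-category is a finite sum of simple objects, and $a$ is simple if and only if $\Omega^j_a=\kk$. A non-zero morphism to a simple object extends to a condensation. Hence two non-zero morphisms that meet at a simple object have non-zero composite, and $\Sigma\End(a)$ is the sum of the connected components that meet $a$.
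\item A monoidal $j$-category $\fC$ is called \emph{multifusion} if $\Sigma\fC$ is separable, and \emph{fusion} if its unit is also simple. A multifusion $j$-category has duals, and $\Sigma\fC$ is the $(j+1)$-category of separable $\fC$-modules. Relative tensor products of separable modules are separable.
\item A monoidal $j$-category that is separable and connected is fusion. Hence $\Sigma$ takes symmetric multifusion categories to symmetric multifusion categories.
\end{enumerate}
Two fusion $n$-categories are \emph{Morita equivalent} if $\Sigma\fC\simeq\Sigma\fD$.

We also use stabilization. An $E_{j+2}$-monoidal $j$-category is symmetric. In an $E_{j+1}$-monoidal $j$-category, the space of binary operations $E_{j+1}(2)\simeq S^j$ gives a natural top-dimensional automorphism of $a\otimes b$, which we call the \emph{linking}. Symmetric monoidal $j$-categories form the full subcategory of those $E_{j+1}$-monoidal $j$-categories whose linking is trivial.

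\subsection{The Degrees of a Morphism}\label{sub:degree}

Let $f:a\to b$ be a 1-morphism in a separable $(N+1)$-category. We call $N$ its \emph{height}. For instance, a functor between separable $N$-categories has height $N$. If $N\geq 1$, the unit $\eta_f$ and the counit $\epsilon_f$ of $f\dashv f^R$ have height $N-1$, and we call $f$ \emph{dominant} if its projection to every simple summand of $b$ is non-zero. If $N\geq 2$, taking right adjoints in the triangle identities shows that $\epsilon_f^R$ and $\eta_f^R$ are the unit and counit of an adjunction $f^R\dashv f$.

\begin{Definition}
The set $\deg f\subseteq\{-1,\dots,N\}$ is defined recursively. If $N=0$, it contains $-1$ when $f$ is not a monomorphism, and $0$ when $f$ is not an epimorphism. If $N\geq 1$, it consists of $\deg\eta_f$, together with $N$ when $f$ is not dominant.
\end{Definition}

An inequality such as $\deg f>j$ is understood to hold for every element of $\deg f$.

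\begin{Lemma}\label{lem:counit}
For $N\geq 1$ and $0\leq i\leq N$, we have $i\in\deg f$ if and only if $i-1\in\deg\epsilon_f$.
\end{Lemma}
\begin{proof}
Write $g=f^R$, $\eta=\eta_f$, and $\epsilon=\epsilon_f$. The component of $\epsilon$ at a simple summand of $b$ vanishes if and only if that of $f$ does. This proves the case $i=N$.

Let $N=1$ and $i=0$. If $\eta$ is an epimorphism, then $f\eta$ and $\epsilon f$ are invertible by the triangle identity. The kernel $\kappa$ of $\epsilon$ then satisfies $\Hom(fg,\kappa)\cong\Hom(f,\kappa f)=0$. As $\kappa$ is a summand of $fg$, it is zero. The converse is dual.

Let $N\geq 2$ and $i<N$. By induction, it is enough to show that $\epsilon_\eta$ and $\eta_\epsilon$ have the same degrees. Put $u=f\eta$ and $v=\epsilon f$, so that $vu\simeq\id$. The adjunctions $f\dashv g$ and $g\dashv f$ give equivalences
$$\End(gf)\to\Hom(fgf,f)\leftarrow\End(fg),\qquad \theta\mapsto v\circ f\theta,\quad \theta'\mapsto u^R\circ\theta'f.$$
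They take $\epsilon_\eta$ to $u^R\simeq vuu^R\to v$, and $\eta_\epsilon$ to $u^R\to u^Rv^Rv\simeq v$. The equivalence $u^Rv^R\simeq\id$ used here is the mate $u^Rv^R\simeq vuu^Rv^R\to vv^R\to\id$. The two morphisms $u^R\to v$ are therefore equivalent, by the triangle identity for $v\dashv v^R$.
\end{proof}

\begin{Lemma}\label{lem:degree}
Let $f$ and $g$ have height $N$, and let $0\leq j\leq N$.
\begin{enumerate}[label=(\alph*)]
\item $f$ is an equivalence if and only if $\deg f$ is empty.
\item If $N\geq 1$, then $\deg f^R=\deg f^L=N-1-\deg f$.
\item For a functor $F$ between separable $(N+1)$-categories, $\deg F(f)\subseteq\deg f$, with equality if $F$ is faithful.
\item If $\deg f>j$ and $\deg g>j$, then $\deg gf>j$.
\item A functor $g$ with $\deg g>j$ induces equivalences on Hom $j$-categories, and so fully faithful functors on Hom $(j+1)$-categories.
\item A functor that is non-zero on every connected component is faithful. So is every monoidal functor from a fusion category to a non-zero multifusion category.
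\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The morphism $f$ is an equivalence if and only if $\eta_f$ and $\epsilon_f$ are. Use lemma \ref{lem:counit} and induction.

(b) It suffices to treat $f^R$. Let $N=1$. The unit $\eta_f$ is a monomorphism exactly when $f$ is non-zero on each simple summand of $a$, that is, when $f^R$ is dominant. Applied to $f$ and to $f^R$, this settles the degrees $\pm1$. By lemma \ref{lem:counit}, $0\notin\deg f$ exactly when $ff^R$ is a summand of $\id_b$. By definition, $0\notin\deg f^R$ exactly when $f^{RR}f^R=(ff^R)^R$ is. For $N\geq 2$, we have $\eta_{f^R}=\epsilon_f^R$, so that lemma \ref{lem:counit} and induction give the claim for the degrees $i<N$ of $f^R$. The case $i=N$ is the case $i=-1$ with $f$ and $f^R$ exchanged.

(c) By lemma \ref{lem:counit}, each condition $i\notin\deg f$ says that a certain iterated unit or counit of height $0$ is a monomorphism, or an epimorphism. A functor between semisimple 1-categories preserves these properties, and reflects them if it is faithful.

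(d) For $j=N$, use (a). Otherwise, use $\eta_{gf}=(f^R\eta_gf)\circ\eta_f$, (c), and induction on $N$.

(e) The functor $\Hom(c,d)\to\Hom(gc,gd)\simeq\Hom(c,g^Rgd)$ is the image of $\eta_g$ under $\theta\mapsto\Hom(c,\theta d)$. By (c), its degrees lie in $\deg g$. Iterate and use (a).

(f) The hypothesis says that the adjoint is dominant, so that $-1$ is not a degree by (b). The proof of (e) then gives faithfulness. For a monoidal functor $F$, apply this to $\Sigma F$.
\end{proof}

\subsection{Finite Stacks}

\begin{Definition}
A \emph{higher ring} is a sequence $(R_j)_{j\geq 0}$ of symmetric multifusion $j$-categories with $R_j=\Omega R_{j+1}$, such that for some $m$ we have $R_{j+1}=\Sigma R_j$ whenever $j\geq m$. It is then called \emph{$m$-truncated}. The $\infty$-category of \emph{finite stacks} is the opposite of that of higher rings. We write $\cO_j(S)$ for the terms of the higher ring of $S$, and call $S$ \emph{connected} if $\cO_0(S)=\kk$.
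\end{Definition}

By (F4), an $m$-truncated stack is the same as a symmetric multifusion $m$-category. The terminal stack $\pt$ has $\cO_j(\pt)=\V_j$. Fiber products of $m$-truncated stacks are $m$-truncated, and are given by relative tensor products for $j\geq m$.

We write $\Gamma=\Hom(\one,-):\cO_{N+1}(S)\to\V_{N+1}$. If $\cO_{N+1}(S)=\Sigma\cO_N(S)$, an object $X$ of $\cO_{N+1}(S)$ is a separable $\cO_N(S)$-module with underlying $N$-category $\Gamma X$. In this case $\Gamma$ is faithful and conservative. Given $\varphi:T\to S$, we write $X_T$ for the pullback of $X$, and call the objects $x:\one\to X_T$ of $\Gamma X_T$ \emph{sections over $T$}. The pullback of sections $\varphi^*:\Gamma X\to\Gamma X_T$ has a right adjoint $\varphi_*$.

Let $u:\one\to Y$ be a pointed object of $\cO_{N+1}(S)$. We set $\uO Y:=u^Ru\in\cO_N(S)$, pointed by $\eta_u$. This construction commutes with pullbacks, and $\Gamma\uO Y=\Omega_u\Gamma Y$. A morphism $g:Y\to Y'$ induces $\uO g:=u^R\eta_gu:\uO Y\to\uO Y'$, where $Y'$ is pointed by $gu$.

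\begin{Lemma}\label{lem:loops}
Let $u:\one\to Y$ and $g$ be as above, and let $0\leq j<N$.
\begin{enumerate}[label=(\alph*)]
\item If $\cO_{j+1}(S)=\Sigma\cO_j(S)$, then $\deg u>j$ if and only if $\cO_j(S)\to\Omega_u^{N-j}\Gamma Y$ is an equivalence.
\item If $\deg u\leq j$, then $\deg\uO^{N-j}g=\deg g\cap[-1,j]$.
\item If the transpose $u^\vee:Y^\vee\to\one$ satisfies $\deg u^\vee>j$, then $\deg u<N-1-j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The iterated unit $\one\to\uO^{N-j}Y$ has set of degrees $\deg u\cap[-1,j]$, and $\Gamma$ is conservative on $\cO_{j+1}(S)$.

(b) As $u$ is dominant, the functor $\theta\mapsto u^R\theta u$ kills no non-zero object by (F2), so it is faithful. Hence $\deg\uO g=\deg\eta_g=\deg g\setminus\{N\}$. As $\deg\eta_u\leq j$, we can iterate.

(c) Transposition reverses the 1-morphisms and is an equivalence on Hom-categories. It therefore takes the unit of $u^L\dashv u$ to that of $u^\vee\dashv(u^L)^\vee$. So $\deg u^L>j$, and lemma \ref{lem:degree}(b) applies.
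\end{proof}

\begin{Lemma}\label{lem:push}
Let $\varphi:T\to S$ and $\varphi':T'\to S$ be maps of $m$-truncated stacks, let $N>m$ with $N\geq 2$, and let $X\in\cO_{N+1}(S)$.
\begin{enumerate}[label=(\alph*)]
\item The assignment $x\mapsto\varphi_*(-\otimes x)$ identifies $\Gamma X_T$ with the $\cO_N(S)$-linear functors $\cO_N(T)\to\Gamma X$.
\item For sections $x$ over $T$ and $y$ over $T'$, we have $\Hom(\varphi'_*y,\varphi_*x)\simeq\Hom(y_P,x_P)$, where $P=T\times_ST'$.
\item We have $\deg\varphi_*\geq N-1-m$. The inequality is strict if $\cO_m(S)\to\cO_m(T)$ is dominant, and the converse holds if $X$ is invertible.
\end{enumerate}
In particular, $\Gamma:\cO_N(T)\to\V_N$ has degrees at least $N-1-m$.
\end{Lemma}
\begin{proof}
Let $u:\one\to\cO_N(T)$ be the unit, viewed as a 1-morphism of $\cO_{N+1}(S)$. Then $\varphi^*=\Gamma(u\otimes X)$ and $\varphi_*=\Gamma(u^R\otimes X)$.

(a) Restriction of scalars is right adjoint to extension of scalars, with unit $u\otimes-$. It is therefore also left adjoint to it, with counit $u^R\otimes-$.

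(b) Let $p:P\to T$ be the projection. The interchange law gives $\varphi^*\varphi'_*y\simeq p_*y_P$, and $p_*$ is also left adjoint to $p^*$.

(c) The iterated unit of $u$ of height $i$ is $\cO_i(S)\to\cO_i(T)$. For $i>m$, it is dominant because its target is generated by the unit. So $\deg u\leq m$, and $m\notin\deg u$ exactly when $\cO_m(S)\to\cO_m(T)$ is dominant. Apply lemma \ref{lem:degree}(b) and (c).
\end{proof}

\section{Group-Theoretical Fusion \texorpdfstring{$n$}{n}-Categories}

\subsection{Finite Higher Group Schemes}

\begin{Definition}
A \emph{finite $m$-group scheme} $G$ is a connected $m$-truncated stack $\B G$ with a base point $\pt\to\B G$. A homomorphism $H\to G$ is a pointed map $\B H\to\B G$. It is a \emph{subgroup} if $\cO_m(\B G)\to\cO_m(\B H)$ is dominant.
\end{Definition}

Finite 1-group schemes and their subgroups are finite groups and their subgroups \cite{Del}. An \emph{action} of $G$ on a separable $N$-category is an object of $\cO_{N+1}(\B G)$ having this fiber at the base point. The next lemma shows that finite $m$-groups are finite $m$-group schemes, with $\cO_j(\B G)=j\mathbf{Rep}(G)$.

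\begin{Lemma}\label{lem:spaces}
If $T$ is an $m$-truncated $\pi$-finite space, then $\cO_j(T):=\Fun(T,\V_j)$ is an $m$-truncated higher ring. This construction preserves fiber products.
\end{Lemma}
\begin{proof}
We may assume that $T$ is connected. We show by induction on $m$ that $\V_N[T]$ is separable for $N>m$. If $T$ is simply connected, then $\V_{N-1}[\Omega T]$ is separable and connected, hence fusion, and $\V_N[T]=\Sigma\V_{N-1}[\Omega T]$. In general, $\V_N[T]=\V_N[\widetilde{T}]\boxtimes_{\V_N[\pi_1T]}\V_N$. Here $\V_N[\pi_1T]$ is fusion, being the endomorphisms of the $\Sigma^{N-1}\mathbf{Rep}(\pi_1T)$-module $\V_N$.

Thus, for $N>m$, $\Fun(T,\V_N)$ consists of the separable modules over the fusion category $\V_{N-1}[\Omega T]$. It is separable and connected, hence fusion and generated by its unit. The claim about fiber products can be checked on the fibers over $T$, where it is the dual of $\V_N[F\times F']=\V_N[F]\boxtimes\V_N[F']$.
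\end{proof}

Conversely, finite higher group schemes are forms of finite higher groups. This explains the terminology, but is not used in the proofs of the main theorems.

\begin{Proposition}\label{prop:constant}
Given a finite diagram of finite stacks, there is a connected finite stack $\Lambda$ over which it becomes equivalent to a diagram of $\pi$-finite spaces.
\end{Proposition}
\begin{proof}
Call $T\to S$ a covering if it meets every connected component of $S$. Tensor products of non-zero objects in a fusion category are non-zero, so coverings are stable under pullback. Together with finite coproducts, they generate a topology. For a covering and $N$ large, the $\cO_N(S)$-module $\cO_N(T)$ is dualizable, and condenses onto $\cO_N(S)$ by (F2). Tensoring with it is thus a conservative, limit preserving functor on modules in $\Cat_N$, and it splits the cobar complex. Hence $\cO$ is a sheaf, and finite stacks represent truncated sheaves.

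A map from a $\pi$-finite space to a truncated space is determined on a finite skeleton, and the constant sheaf functor preserves finite limits. So a finite diagram of locally constant sheaves with $\pi$-finite fibers is locally constant as a diagram. It remains to show that every $k$-truncated map of finite stacks $U\to S$, with $S$ connected, is such a sheaf. We use induction on $k$, the case $k=-2$ being trivial.

Let $c=\uO^N\cO_N(U)\in\cO_1(S)$. For connected $S'\to S$, the stack $U\times_SS'$ has $\dim\Hom(\one,c_{S'})\leq\mathrm{FPdim}(c)$ components. Choose $S'$ maximizing this number, and treat each component separately. We may then assume that $U$ stays connected under every connected base change. After pulling back along $U\to S$, there is a section $S\to U$, which is a covering. Now $U$ is the $k$-truncation of the colimit of a finite part of the \v{C}ech nerve of this section. The terms of this nerve are $(k-1)$-truncated over $S$, so we conclude by induction.
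\end{proof}

\subsection{Definition and Characterization}\label{sub:definition}

From now on, $n\geq 2$ and $m=\lfloor n/2\rfloor$. A \emph{twist} on a finite stack $S$ is an invertible object $\pi$ of $\cO_{n+2}(S)$. If $\cG$ is a finite $n$-group and $\pi$ is a twist on $\B\cG$ trivialized at the base point, then $\Gamma\pi$ is the $(n+1)$-category of separable modules over the twisted group algebra $n\Vect_{\cG}^{\pi}$. For $n=2$, these twists are given by 4-cocycles, because the unit component of $\V_4^{\times}$ is $\B^4\kk^{\times}$.

\begin{Definition}
Let $\varphi:H\to G$ be a subgroup of a finite $\lceil n/2\rceil$-group scheme, $\pi$ a twist on $\B G$, and $\psi:\one\simeq\pi_{\B H}$ a trivialization. We set $$\fC(G,H,\pi,\psi):=\End_{\Gamma\pi}(\varphi_*\psi).$$ A fusion $n$-category is \emph{group-theoretical} if it is equivalent to one of this form.
\end{Definition}

By lemmas \ref{lem:push}(c) and \ref{lem:degree}(e), the objects $\Gamma\pi\in\V_{n+2}$ and $\varphi_*\psi\in\Gamma\pi$ are simple. So $\fC(G,H,\pi,\psi)$ is fusion, and $\Sigma\fC(G,H,\pi,\psi)=\Gamma\pi$. For $n=2$, the object $\varphi_*\psi$ is the $2\Vect_G^{\pi}$-module induced from $(H,\psi)$, and we recover the definition of \cite{DY}.

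\begin{Theorem}\label{thm:recognition}
Let $n=2m$. A fusion $n$-category $\fC$ is group-theoretical if and only if there is an $E_{m+1}$-monoidal functor $\Omega^m\fC\to\V_m$.
\end{Theorem}

We first prove two propositions, which hold for both parities. We regard an object $X$ of $\cO_{n+2}(S)$ as a 1-morphism $\one\to\one$ in $\cO_{n+3}(S)$. It has height $n+2$, and its unit and counit are the coevaluation and the evaluation.

\begin{Proposition}\label{prop:bulk}
Let $\fX$ be a connected separable $(n+1)$-category. There are a connected $m$-truncated stack $S$ and an object $X\in\cO_{n+2}(S)$ with $\Gamma X\simeq\fX$ and $\deg X>m$, and these are unique up to equivalence. Moreover, $\deg X\subseteq[m+1,n-m]$.
\end{Proposition}
\begin{proof}
The fusion $m$-category $\Omega^{n+1-m}\End(\fX)$ is $E_{n+2-m}$-monoidal, hence symmetric. Let $S$ be the corresponding stack. The counit of $\Sigma^{n+1-m}\dashv\Omega^{n+1-m}$ is a monoidal functor $\cO_{n+1}(S)\to\End(\fX)$, and this defines $X$. Consider
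\begin{equation}\label{eq:bulk}
\cO_m(S)\to\Omega_X^{n+2-m}\cO_{n+2}(S)\xrightarrow{\Gamma}\Omega^{n+2-m}_{\fX}\V_{n+2}.
\end{equation}
The composite is the identity. The second arrow is an equivalence, as $\deg\Gamma\geq n+1-m>m$. So the first one is an equivalence, and $\deg X>m$ by lemma \ref{lem:loops}(a).

For any pair $(S,X)$ as in the statement, both arrows in \eqref{eq:bulk} are equivalences. This identifies the action of $\cO_{n+1}(S)$ with the above counit, and proves uniqueness.

The coevaluations of $X$ and $X^\vee$ differ by the symmetry, so $\deg X^\vee>m$. As $X^\vee=X^R$, lemma \ref{lem:degree}(b) gives $\deg X<n+1-m$.
\end{proof}

\begin{Proposition}\label{prop:boundary}
Let $(S,X)$ be as above, and let $a\in\fX$ be a simple object such that $\Omega_a^{n+1-m}\fX$ is symmetric. There are a canonical map $\varphi:T\to S$ from a connected $m$-truncated stack and a section $x$ over $T$ with $$\varphi_*x\simeq a,\qquad\deg x\subseteq[m+1,n-m].$$ Conversely, let $T$ be connected and $m$-truncated, and let $(T,\varphi,x)$ satisfy $\deg x>m$ and $\deg\varphi_*>m$. Then $\varphi_*x$ satisfies the above hypotheses, and $(T,\varphi,x)$ is the triple associated to it.
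\end{Proposition}
\begin{proof}
Define $T$ by $\cO_m(T)=\Omega_a^{n+1-m}\fX$. The pointed category $(\fX,a)$ is an $\cO_{n+1}(S)$-module. Looping makes $\cO_m(T)$ an $\cO_m(S)$-module in $E_{n+1-m}$-monoidal $m$-categories. As $n+1-m\geq m+1$, the symmetric ones form a full subcategory, in which $\boxtimes$ is the coproduct. The module structure therefore comes from a unique map $\varphi:T\to S$.

The counit $\xi:\cO_{n+1}(T)\to\fX$ is $\cO_{n+1}(S)$-linear, because the adjunction $\Sigma\dashv\Omega$ is symmetric monoidal. By lemma \ref{lem:push}(a), $\xi=\varphi_*(-\otimes x)$ for a section $x$. Consider
\begin{equation}\label{eq:boundary}
\cO_m(T)\to\Omega_x^{n+1-m}\Gamma X_T\xrightarrow{\varphi_*}\Omega_a^{n+1-m}\fX.
\end{equation}
The composite is the identity. The second arrow is fully faithful, as $\deg\varphi_*\geq n-m>m-1$. So both arrows are equivalences, and $\deg x>m$.

Next, $x^\vee$ is the composite of $X_T^\vee\otimes x$ with the evaluation of $X_T$. If $n$ is even, then $X$ is invertible by proposition \ref{prop:bulk}, so $\deg x^\vee>m$. If $n$ is odd, the evaluation has degrees in $\{m\}$ by lemma \ref{lem:counit}, so $\deg x^\vee>m-1$. In both cases, lemma \ref{lem:loops}(c) gives $\deg x\leq n-m$.

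Under the hypotheses of the converse, both arrows in \eqref{eq:boundary} are equivalences for $a=\varphi_*x$. Hence $\varphi_*(-\otimes x)$ is identified with the counit as a pointed $\cO_{n+1}(S)$-linear functor. This determines $T$, $\varphi$, and $x$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:recognition}]
If $\fC=\fC(G,H,\pi,\psi)$, then $\deg\varphi_*>m$ by lemma \ref{lem:push}(c). So $\Omega^m\fC\simeq\cO_m(\B H)$, and the base point gives the required functor.

Conversely, the given functor is faithful, so that $\Omega^m\fC$ has trivial linking and is symmetric. Apply the two propositions to $\fX=\Sigma\fC$ and its base point. The interval $[m+1,n-m]$ is empty, so $X$ is a twist and $x$ is a trivialization. The given functor provides base points for $T$ and $S$.

It remains to see that $\varphi$ is a subgroup. The unit $\V_{n+1}\to\cO_{n+1}(T)$ has degrees at most $m$, and $\Omega^{n+1-m}\xi$ is an equivalence. By lemma \ref{lem:loops}(b), $\deg\xi>m$. As $x$ is an equivalence, $\deg\varphi_*>m$, and lemma \ref{lem:push}(c) concludes the proof.
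\end{proof}

\section{Fusion \texorpdfstring{$n$}{n}-Categories with a Fiber \texorpdfstring{$n$}{n}-Functor}

\subsection{Classification}

A \emph{fiber $n$-functor} is a monoidal functor $\fC\to\V_n$, or equivalently a pointed functor $\Sigma\fC\to\V_{n+1}$. The latter has a left adjoint, so it is corepresentable. A fusion $n$-category with a fiber $n$-functor is therefore the same as a quadruple $(\fX,a,b,\tau)$. Here $\fX$ is a connected separable $(n+1)$-category, $a$ and $b$ are objects with $a$ simple, $\tau:\Hom(b,a)\simeq\V_n$ is an equivalence, and $\fC=\End(a)$. As $\V_n$ is indecomposable, $b$ is simple too.

Let $A$ be a finite abelian group. The augmentation of $n\Vect_{A[m]}$ is a fiber $n$-functor. We write $(X_A,x_A,y_A,\tau_A)$ for the corresponding quadruple, so that $X_A=\V_{n+1}[\B^{m+1}A]$.

\begin{Definition}
An \emph{exact factorization} $G=HK$ is a pair of homomorphisms $\varphi:H\to G$ and $\varphi':K\to G$ of finite $m$-group schemes such that $\B H\times_{\B G}\B K\simeq\pt$.
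\end{Definition}

For finite groups, this fiber product has components $H\backslash G/K$ and automorphism groups $H\cap gKg^{-1}$, so that we recover the usual notion. We use the subscript $0$ for fibers at the base point.

\begin{Definition}
A \emph{factorization datum} consists of an exact factorization $G=HK$, an object $X\in\cO_{n+2}(\B G)$, sections $x$ over $\B H$ and $y$ over $\B K$, and an equivalence $\tau:\Hom(y_0,x_0)\simeq\V_n$. We require $(X_0,x_0,y_0,\tau)$ to be equivalent to $(X_A,x_A,y_A,\tau_A)$ for some finite abelian group $A$, with $A=0$ if $n$ is even.
\end{Definition}

Taking fibers is faithful, so it preserves degrees. If $A=0$, it follows that $X$ is a twist, that $x$ and $y$ are trivializations, and that $\tau$ identifies them at the base point.

\begin{Theorem}\label{thm:classification}
For every $n\geq 2$, the assignment $$(G,H,K,X,x,y,\tau)\mapsto(\Gamma X,\ \varphi_*x,\ \varphi'_*y,\ \tau)$$ induces a bijection from equivalence classes of factorization data to equivalence classes of fusion $n$-categories equipped with a fiber $n$-functor.
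\end{Theorem}

For odd $n$, we need three lemmas. The first is a variant of the main result of \cite{JFY1}, which concerns $r=2$.

\begin{Lemma}\label{lem:strongly}
Let $r\geq 2$, let $\fD$ be an $E_r$-monoidal fusion $r$-category with $\Omega\fD=\V_{r-1}$, and let $F:\fD\to\V_r$ be $E_r$-monoidal. Then $(\fD,F)$ is equivalent to $\V_r[A]$ with its augmentation, for a finite abelian group $A$.
\end{Lemma}
\begin{proof}
Let $A$ be the set of connected components of $\fD$. The unit component is $\fD_e=\V_r$. Given objects $a,a',b,b'$, put $p=b\otimes b'^\vee$ and $q=a^\vee\otimes a'$. By duality, the functor
\begin{equation}\label{eq:tensor}
\Hom(a,a')\boxtimes\Hom(b,b')\to\Hom(a\otimes b,a'\otimes b')
\end{equation}
is the composition $\Hom(\one,q)\boxtimes\Hom(p,\one)\to\Hom(p,q)$. As $\fD_e=\V_r$, it is an equivalence onto the summand $\Hom(p_e,q_e)$. In particular, it is fully faithful.

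Since $r\geq 2$, it follows that products of simple objects are simple, and that $A$ is a monoid. If $a$ and $a'$ are simple and lie in the same component, then $q$ is simple and receives a non-zero morphism from $\one$, so it lies in $\fD_e$. Hence $A$ is a group, and \eqref{eq:tensor} is an equivalence for such $a$ and $a'$. The product $\fD_s\boxtimes\fD_t\to\fD_{st}$ is thus fully faithful. Its target is connected, so it is an equivalence.

Consequently, $\fD_s$ is invertible in $\V_{r+1}$ and $F|_{\fD_s}\boxtimes F|_{\fD_{s^{-1}}}$ is an equivalence. So each $F|_{\fD_s}$ is an equivalence. The space of objects $d$ with an equivalence $F(d)\simeq\one$ is therefore the discrete set $A$. It inherits an $E_r$-structure, and the induced $E_r$-monoidal functor $\V_r[A]\to\fD$ is an equivalence over $\V_r$.
\end{proof}

The second lemma is the higher Fourier transform (compare \cite{BCSY}).

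\begin{Lemma}\label{lem:fourier}
For $i+j=N$, the cup product $\B^i\widehat{A}\times\B^jA\to\B^N\kk^{\times}\to\V_N^{\times}$ induces a symmetric monoidal equivalence $\V_N[\B^i\widehat{A}]\simeq\Fun(\B^jA,\V_N)$.
\end{Lemma}
\begin{proof}
The claim says that a pairing between the dualizable objects $\Sigma^i\V_j[\widehat{A}]$ and $\Sigma^j\V_i[A]$ is perfect. It is therefore symmetric in $(i,\widehat{A})$ and $(j,A)$. It is classical for $i=j=0$. By lemma \ref{lem:spaces}, applying $\Sigma$ to the case $(i,j)$ gives the case $(i+1,j)$.
\end{proof}

\begin{Lemma}\label{lem:abelian}
Let $n$ be odd and $r=m+1$. Let $\B^rA$ act on $X_A$ by translations, and $\B^r\widehat{A}$ by multiplication by characters. The induced functor $$\V_{n+1}[\B^r\widehat{A}\times\B^rA]\to\End(X_A)$$ is an equivalence. Moreover, $X_A$, $x_A$, and $y_A$ have degrees greater than $m$.
\end{Lemma}
\begin{proof}
We have $\End(X_A)=\Fun(\B^rA,X_A)$, and $(\chi,t)$ is sent to $z\mapsto\chi(z)[z+t]$. Compose with the automorphism that translates the value at $z$ by $-z$. The result is the Fourier transform tensored with $X_A$, which is an equivalence as $n+1=2r$.

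Now apply $\Omega^{r+1}$ to $\End(X_A)$, to $(X_A,x_A)$, and to $(X_A,y_A)$. We obtain $\Omega\V_r[\widehat{A}\times A]$, $\Omega\V_r[A]$, and $\Fun(\B^rA,\V_m)$. All three are $\V_m$, the last because $\B^rA$ is $m$-connected. Lemma \ref{lem:loops}(a) gives the second claim.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:classification}]
Let $(\fX,a,b,\tau)$ be a quadruple. The $m$-categories $\Omega_a^{n+1-m}\fX$ and $\Omega_b^{n+1-m}\fX$ are symmetric. For odd $n$, this follows from stabilization. For even $n$, it holds because $\End(a)$ and $\End(b)$ both act on $\Hom(b,a)\simeq\V_n$, so that both have a faithful monoidal functor to $\V_n$. Propositions \ref{prop:bulk} and \ref{prop:boundary} thus provide $(S,X)$, a triple $(T,\varphi,x)$ for $a$, and a triple $(T',\varphi',y)$ for $b$.

We claim that $P=T\times_ST'$ is a point. Put $M=y_P^Rx_P\in\cO_{n+1}(P)$. By lemma \ref{lem:push}(b), $\Gamma M\simeq\Hom(b,a)\simeq\V_n$. We have $\deg x_P>m$ and $\deg y_P^R\geq n-(n-m)=m$, so that $\deg M>m-1$. Moreover, $\Gamma:\cO_{n+1}(P)\to\V_{n+1}$ has degrees at least $n-m>m-1$. Hence the functor $\Gamma(-\otimes M)$ has degrees greater than $m-1$. It takes $\one$ to $\one$, so it induces a pointed fully faithful functor $\cO_m(P)\to\V_m$. Such a functor is an equivalence, and this proves the claim.

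The point $P$ provides base points, and so an exact factorization with $S=\B G$, $T=\B H$, and $T'=\B K$. If $n$ is even, $x_0$ is an equivalence, and we have a factorization datum with $A=0$. If $n$ is odd, then $\deg x_0\subseteq\{r\}$ with $r=m+1$. This says that $X_0=\Sigma^r\fD$, where $\fD=\Omega^r_{x_0}X_0$ satisfies $\Omega\fD=\V_{r-1}$. Applying lemma \ref{lem:strongly} to $\Omega^r\Hom(y_0,-)$, we again find a factorization datum. In both cases, the datum is mapped to $(\fX,a,b,\tau)$.

Conversely, take a factorization datum. As taking fibers preserves degrees, $X$, $x$, and $y$ have degrees greater than $m$, by lemma \ref{lem:abelian} if $A\neq 0$. Both arrows in \eqref{eq:bulk} are then equivalences. So $\Gamma X$ is connected, and $(\B G,X)$ is the pair associated to it by proposition \ref{prop:bulk}.

The pullback of $\cO_m(\B G)\to\cO_m(\B H)$ along $\B K\to\B G$ is $\cO_m(\B K)\to\V_m$, which is dominant. This pullback is faithful by lemma \ref{lem:degree}(f), so $H$ is a subgroup of $G$ by lemma \ref{lem:degree}(c). Hence $\deg\varphi_*>n-m\geq m$, and likewise for $\varphi'$. By proposition \ref{prop:boundary}, the objects $\varphi_*x$ and $\varphi'_*y$ are simple, and their associated triples are $(\B H,\varphi,x)$ and $(\B K,\varphi',y)$. Finally, $\Hom(\varphi'_*y,\varphi_*x)\simeq\Hom(y_0,x_0)$ by lemma \ref{lem:push}(b). So the assignment does produce a quadruple, and the first half of the proof recovers the datum from it.
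\end{proof}

\subsection{Applications}

\begin{Corollary}\label{cor:even}
Let $n$ be even. A fusion $n$-category admits a fiber $n$-functor if and only if it is equivalent to some $\fC(G,H,\pi,\psi)$ for which there is an exact factorization $G=HK$ with $\pi_{\B K}$ trivializable.
\end{Corollary}
\begin{proof}
This follows from theorem \ref{thm:classification}, as a trivialization over $\B K$ can be multiplied by an invertible object of $\V_{n+1}$ so as to agree with $\psi$ at the base point.
\end{proof}

For $n=2$, this is the theorem of D\'ecoppet and Yu. In general, $G=HK$ becomes an exact factorization of finite $m$-groups after an extension of scalars, by proposition \ref{prop:constant}. For $n=3$, no extension is needed.

\begin{Corollary}
A fusion 3-category admits a fiber 3-functor if and only if it arises as follows. Take an exact factorization $G=HK$ of a finite group, a finite abelian group $A$, and an action of $G$ on $X_A=\Sigma(3\Vect_{A[1]})$ for which $x_A$ has an $H$-fixed structure and $y_A$ has a $K$-fixed structure. Then take the endomorphisms of $\mathrm{Ind}_H^G(x_A)$ in the homotopy fixed points $X_A^{hG}$.
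\end{Corollary}

\begin{Example}\label{ex:nonconstant}
Let $\mathcal{P}$ be the Picard groupoid with $\pi_0=\pi_1=\Z/2$ and non-trivial self-braiding. The symmetric fusion 2-category $\V_2[\mathcal{P}]$, with its augmentation, defines a finite $m$-group scheme $G$ for every $m\geq 2$. It does not come from a finite $m$-group $\cG$. Indeed, the invertible objects of $2\mathbf{Rep}(\cG)$ form the space $\mathrm{Map}(\B\cG,\B^2\kk^{\times})$, in which all self-braidings are trivial. Taking $H=G$, $K=1$, and the trivial twist shows that $G$ occurs in theorem \ref{thm:classification} for every $n\geq 4$.
\end{Example}

\section{Fiber Functors and Duality Defects}\label{sec:odd}

\subsection{Constructing Examples in Odd Dimensions}

In this subsection and the next, $n=2r-1$ with $r=m+1\geq 2$.

\begin{Theorem}\label{thm:counterexample}
There is a fusion $n$-category $\fC$ with a fiber $n$-functor such that $\Sigma\fC$ is not equivalent to $\Gamma\pi$ for any twist $\pi$ on a connected $(n+1)$-truncated stack. In particular, $\fC$ is not group-theoretical, and is not Morita equivalent to any $n\Vect_{\cG}^{\pi}$.
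\end{Theorem}

We begin with linear algebra. Fix an embedding $\mathbb{F}_{19}\subset\kk^{\times}$ of the additive group. Let $\mathbb{F}=\mathbb{F}_{19^2}$, with conjugation $z\mapsto\bar z$. Its subgroup $\mu_5$ consists of elements of norm one. Choose $\delta\in\mathbb{F}^{\times}$ with $\bar\delta=(-1)^{r+1}\delta$. On $W=\mathbb{F}^4$, with coordinates $w_{ij}$ for $i,j\in\{1,2\}$, consider the non-degenerate $(-1)^{r+1}$-symmetric $\mathbb{F}_{19}$-bilinear form
$$\omega(w,w')=\mathrm{Tr}\Big(\delta\sum_{i,j}(-1)^{i+j}w_{ij}\overline{w'_{ij}}\Big).$$
The group $G=H\times K=\mu_5\times\mu_5$ acts by isometries, with $(h,k)$ multiplying $w_{ij}$ by $h^ik^j$. The subspaces
$$L=\{w_{11}=w_{12},\ w_{21}=w_{22}\},\qquad A=\{w_{11}=w_{21},\ w_{12}=-w_{22}\}$$
are complementary Lagrangians. The first is preserved by $H$, and the second by $K$.

As $5$ does not divide $18$, the four coordinate lines are irreducible over $\mathbb{F}_{19}$. They are pairwise non-isomorphic, because the pairs $\pm(i,j)$ are distinct modulo $5$. Every invariant subgroup is a sum of coordinate lines, and each of these is non-degenerate. Hence \emph{$W$ has no non-zero $G$-invariant isotropic subgroup}.

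We now form a Heisenberg algebra. In the model of $\B^{r+1}W$ by simplicial cocycles, $z\mapsto\frac12\omega(z\cup z)$ defines a pointed map
$$c:\B^{r+1}W\to\B^{2r+2}\kk^{\times}.$$
It is strictly invariant under isometries, additive for orthogonal sums, and zero on isotropic subspaces. Let $\fA_W$ be the group algebra $\V_{n+1}[\B^rW]$ twisted by $c$. In other words, it is the colimit of the monoidal functor $\Omega c:\B^rW\to\B^{n+2}\kk^{\times}\to\Cat_{n+1}$. The group $G$ acts on the algebra $\fA_W$, and $\fA_{W\oplus W}=\fA_W\boxtimes\fA_W$.

The untwisted algebras $\V_{n+1}[\B^rL]$ and $\V_{n+1}[\B^rA]$ map to $\fA_W$, and multiplication identifies their tensor product, in either order, with the underlying category of $\fA_W$. As $c$ is cohomologous to $\omega(z_L\cup z_A)$, they commute up to the cup product pairing $\B^rL\times\B^rA\to\B^{2r}\kk^{\times}$ given by $\pm\omega$. So the induced module
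$$M_L:=\fA_W\boxtimes_{\V_{n+1}[\B^rL]}\V_{n+1}$$
is $X_A$, with $A$ acting by translations and $L\cong\widehat{A}$ by characters. By lemma \ref{lem:abelian}, $\fA_W\simeq\End(X_A)$. It follows from (F2) and (F3) that $-\boxtimes M_L$ is an equivalence from $\V_{n+2}$ to the $(n+2)$-category $\mathfrak{T}_W$ of separable $\fA_W$-modules. The same argument applies to any Lagrangian that has a Lagrangian complement.

\begin{Proposition}\label{prop:action}
The $\fA_W$-module $X_A$ has a $G$-equivariant structure for which $x_A$ has an $H$-fixed structure and $y_A$ has a $K$-fixed structure.
\end{Proposition}
\begin{proof}
The action of $G$ on $\mathfrak{T}_W\simeq\V_{n+2}$ defines a class $o$ in the abelian group $[\B G,\V_{n+3}^{\times}]$, and $o$ is trivial at the base point. The target is truncated, so the Atiyah-Hirzebruch spectral sequence shows that $o$ is killed by a power of $5$. Choose $\lambda\in\mathbb{F}$ of norm $-1$. The graphs of $\lambda$ and $-\lambda$ are complementary $G$-invariant Lagrangians of $W\oplus W$. The module induced from the first one trivializes $\mathfrak{T}_{W\oplus W}=\mathfrak{T}_W\boxtimes\mathfrak{T}_W$ equivariantly, so $2o=0$. Therefore $o=0$.

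So there is an equivariant equivalence $\V_{n+2}\simeq\mathfrak{T}_W$. Multiplying it by an invertible object of $\V_{n+2}$, we obtain a $G$-equivariant structure on $M_L=X_A$. Such structures form a torsor over the space of pointed maps $\B G\to\V_{n+2}^{\times}$, and similarly for $H$ and $K$. As $\B G=\B H\times\B K$, any pair of pointed maps on $\B H$ and $\B K$ extends to $\B G$. Any $H$-equivariant structure and any $K$-equivariant structure are therefore the restrictions of a common $G$-equivariant structure.

As $H$ preserves $L$, the module $M_L$ has an $H$-equivariant structure fixing its generator $x_A$. As $K$ preserves $A$, the right module $M'=\V_{n+1}\boxtimes_{\V_{n+1}[\B^rA]}\fA_W$ has a $K$-equivariant structure fixing its generator. The augmentation of $X_A$ is invariant under translations, so there is a map of right modules $M'\to X_A^\vee$ taking the generator to the augmentation. Its underlying functor is the Fourier transform $\V_{n+1}[\B^rL]\to\Fun(\B^rA,\V_{n+1})$, which is an equivalence. This gives a $K$-equivariant structure on $X_A$ that fixes the augmentation, and hence fixes $y_A$.
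\end{proof}

We have thus constructed a factorization datum, with $X\in\Fun(\B G,\V_{n+2})$. Let $\fC$ be the corresponding fusion $n$-category. It has a fiber $n$-functor by theorem \ref{thm:classification}, and $\Sigma\fC=\Gamma X=X_A^{hG}$.

\subsection{The Obstruction}

Put $\fW=\Omega^r\End(X_A)=\Omega^r\fA_W$. This $E_{r+1}$-monoidal $r$-category is a sum of copies of $\V_r$, generated by invertible objects $w\in W$. The group $G$ permutes the components through its action on $W$. The linking of $w$ and $w'$ is their Whitehead product in the fiber of $c$. It is found by evaluating $c$ on $S^{r+1}\times S^{r+1}$, and so equals $\pm\omega(w,w')$. By naturality, the linking is given by this scalar on all objects of these two components.

\begin{proof}[Proof of Thm.\ \ref{thm:counterexample}]
Suppose that $\Gamma X\simeq\Gamma\pi$ for a twist $\pi$ on a connected $(n+1)$-truncated stack $S$.

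\emph{Step 1: $\cO_r(S)$ acts through the unit component of $\fW$.} By lemma \ref{lem:push}, the functor $\Gamma:\Fun(\B G,\V_{n+2})\to\V_{n+2}$ has degrees at least $n>r$. It is therefore an equivalence on Hom $r$-categories, and $\Omega^r\End(\Gamma X)\simeq\fW^{hG}$. The action of $\cO_{n+1}(S)$ on $\Gamma\pi$ thus yields an $E_{r+1}$-monoidal functor
$$\rho:\cO_r(S)\to\fW^{hG}\to\fW.$$
The components that meet its image form a $G$-invariant subgroup of $W$. This subgroup is isotropic, because $\cO_r(S)$ is symmetric. It is therefore zero.

\emph{Step 2: an interface.} Let $\mathfrak{Y}=\Fun(X_A,\Gamma X)=X_A^\vee\boxtimes\Gamma\pi$. Let $v\in\mathfrak{Y}$ be the image under $\Gamma$ of the counit $\epsilon:\mathrm{Ind}_1^GX_A\to X$. As $\Gamma$ is an equivalence on Hom $r$-categories, we have
$$\Omega^r_v\mathfrak{Y}\simeq\Omega^r_{\epsilon}\Hom(\mathrm{Ind}_1^GX_A,X)\simeq\fW.$$
Under this equivalence, precomposition by $\End(X_A)$ induces the identity of $\fW$, and the action of $\cO_{n+1}(S)$ induces $\rho$.

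\emph{Step 3: base change.} Let $S\to S^\circ$ be the map to the $r$-truncated stack with $\cO_r(S^\circ)=\cO_r(S)$. As in proposition \ref{prop:boundary}, $\Omega^r_v\mathfrak{Y}$ is an $\cO_r(S)$-module in $E_r$-monoidal $r$-categories. By step 1, its unit component $\V_r$ is a submodule. This module structure on $\V_r$ is an $E_{r+1}$-monoidal functor $\cO_r(S)\to\V_r$. It is automatically symmetric, so it is a point $t:\pt\to S^\circ$. Applying $\Sigma^r$ makes $v:\V_{n+1}\to\mathfrak{Y}$ linear over $\cO_{n+1}(S^\circ)$.

Put $S'=\pt\times_{S^\circ}S$ and $Y=X_A^\vee\otimes\pi_{S'}\in\cO_{n+2}(S')$. The pullback of $\mathfrak{Y}$ along $t$ is $\Gamma Y$. By lemma \ref{lem:push}(a), we have $v=t_*u$ for some $u:\one\to Y$. The unit of the $\cO_{n+1}(S^\circ)$-algebra $\cO_{n+1}(S)$ has degrees greater than $r$ by lemma \ref{lem:loops}(a). So does its pullback along $t$, whence
\begin{equation}\label{eq:connected}
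\cO_r(S')=\V_r.
\end{equation}

Let $g:\End(X_A^\vee)\to\Gamma Y$ be the functor $\theta\mapsto(\theta\otimes\id)u$. By step 2, $\Omega^r(t_*g)$ is an equivalence. As $\cO_r(S^\circ)\to\V_r$ is dominant, lemma \ref{lem:push}(c) gives $\deg t_*>n-r=r-1$, so that $\Omega^rt_*$ is fully faithful. Hence $g$ induces an equivalence
\begin{equation}\label{eq:interface}
\fW\simeq\Omega^r_u\Gamma Y.
\end{equation}

\emph{Step 4: $u$ is an equivalence.} By \eqref{eq:interface}, we have $\Omega^{r+1}_u\Gamma Y=\V_{r-1}$. So \eqref{eq:connected} and lemma \ref{lem:loops}(a) give $\deg u>r-1$.

As $\pi$ is invertible, the pointed object $Y\otimes Y^\vee$ is the pullback to $S'$ of $\End(X_A^\vee)\simeq\Sigma^r\fW$. Its pointing thus has degrees at most $r$. The $\cO_{n+1}(S')$-linear extension of $g$ is
$$\widehat{g}=Y\otimes u^\vee:Y\otimes Y^\vee\to Y.$$
The source of $\uO^r\widehat{g}$ is $\bigoplus_{w\in W}\one$. The unit of $\uO^r\widehat{g}$ is therefore a $W\times W$ matrix of 1-morphisms in $\cO_r(S')=\V_r$. Its entries are the functors $\Hom(w,w')\to\Hom(gw,gw')$, which are equivalences by \eqref{eq:interface}. So $\deg\uO^r\widehat{g}>r-1$, and lemma \ref{lem:loops}(b) gives $\deg\widehat{g}>r-1$.

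The functor $Y\otimes-$ is non-zero on the connected category $\cO_{n+2}(S')$, so it is faithful. Hence $\deg u^\vee>r-1$, and lemma \ref{lem:loops}(c) gives $\deg u<n-(r-1)=r$. Thus $\deg u$ is empty, and $u$ is an equivalence. But then \eqref{eq:connected} and \eqref{eq:interface} give $\fW\simeq\V_r$, which contradicts $W\neq 0$.
\end{proof}

\begin{Corollary}\label{cor:parity}
Let $n\geq 1$. All fusion $n$-categories with a fiber $n$-functor are group-theoretical if and only if $n$ is even.
\end{Corollary}
\begin{proof}
Combine corollary \ref{cor:even}, theorem \ref{thm:counterexample}, and, for $n=1$, the examples of \cite{N}.
\end{proof}

\subsection{Tambara-Yamagami 2-Categories}

By section 5.4 of \cite{DY}, every Tambara-Yamagami 2-category has the form $\fC(A\wr\Z/2,A\oplus 0,\pi,\psi)$, where $A$ is a finite abelian group and $\pi\in H^4(A\wr\Z/2;\kk^{\times})$ is trivial on $A\oplus A$. Moreover, for $A=\Z/2$ there is exactly one non-trivial such class $\zeta$.

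\begin{Proposition}\label{prop:TY}
Every Tambara-Yamagami 2-category admits a fiber 2-functor.
\end{Proposition}
\begin{proof}
For a complex $C$ of abelian groups, put $D(C)=(C\otimes^LC)_{h\Z/2}$, and let $Q(C)$ be the cokernel of $H_4(C\otimes^LC)\to H_4D(C)$. The functor $Q$ is additive, since the cross terms are induced modules. If $C$ is the complex of chains on $\B A$, then $D(C)$ computes the homology of $A\wr\Z/2$, and $\pi$ is a character of $Q(C)$. Now $Q$ vanishes on $\Z$, and on complexes with homology in degrees at least $2$. So $Q(C)\cong Q(A[1])$, naturally in $A$, where brackets now denote shifts.

We have $Q(\Z[1])=H_2(\Z/2;\Z_{\mathrm{sign}})=\Z/2$. The cone of $D(\Z[1])\to D(\Z/q[1])$ is an extension of $D(\Z[2])$ by $\Z[3]$, so its $H_4$ embeds in $H_4D(\Z[2])=\Z$. This cone is rationally acyclic, so its $H_4$ vanishes, and $Q(\Z[1])\to Q(\Z/q[1])$ is onto. By additivity, we obtain a natural surjection $A/2A\to Q(A[1])$. Thus $\pi$ is determined by a homomorphism $\chi:A\to\Z/2$. By naturality, $\pi$ is the pullback of $\zeta$ along $\chi\wr\Z/2$.

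Let $\sigma$ be the swap, and choose $a\in A$ such that $\chi(a)$ generates the image of $\chi$. The diagonal and $(a,0)\sigma$ generate a complement $K$ of $A\oplus 0$. The image of $K$ in $\Z/2\wr\Z/2$ is cyclic, and $H^4(-;\kk^{\times})$ vanishes on cyclic groups. So $\pi|_K$ is trivial, and corollary \ref{cor:even} applies.
\end{proof}

\end{document}
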